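\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cycle lengths in expanders are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n$-vertex graph is an \emph{$\alpha$-expander} if each set $X$ of at most $n/2$ vertices has at least $\alpha|X|$ neighbors outside $X$. We prove that, between $O_\alpha(\ln n)$ and $\Omega_\alpha(n)$, the set of cycle lengths of such a graph is periodic with a period $d=O(1/\alpha)$ and contains every multiple of $d$.

Martinsson and Steiner showed that large $\alpha$-expanders have cycles of all lengths modulo $k$ when $\alpha>\frac1{p-1}$, where $p$ is the least prime factor of $k$. Their proof needs $\Omega(k^k)$ vertices. For odd $k$ we show that $O_\alpha(k)$ vertices and $\alpha\ge\frac{7}{20(p-1)}$ suffice, and that subdivided graphs are the extremal examples up to a factor $1+O(1/p)$ in $\alpha$.

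We also answer their question on $3$-connected expanders. These can miss a residue modulo $29$, but they have all even cycle lengths in the above range if their maximum degree is at most $c(\alpha)n$.
\end{abstract}

\maketitle

\section{Introduction}

Which residues modulo $k$ must occur among the cycle lengths of a graph? For odd $k$, all of them occur once the average degree is large in terms of $k$, by a theorem of Bollob\'as~\cite{bollobas}. The optimal minimum degree condition was found by Gao, Huo, Liu and Ma~\cite{gao}. Large degree even forces long intervals of even cycle lengths, as Liu and Montgomery~\cite{liu} showed using sublinear expanders. Less is known when the degrees are small. Here Lyngsie and Merker~\cite{lyngsie} proved that, for odd $k$, all sufficiently large $3$-connected cubic graphs have cycles of all lengths modulo $k$.

This paper concerns the following class of graphs, whose members may have average degree arbitrarily close to two. See~\cite{krivel} for a survey.

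\begin{definition}
Let $0<\alpha\le1$. A graph $G$ on $n$ vertices is an \emph{$\alpha$-expander} if every $X\subseteq V(G)$ with $|X|\le n/2$ has at least $\alpha|X|$ neighbors in $V(G)\setminus X$.
\end{definition}

Friedman and Krivelevich~\cite{friedman} proved that the cycle lengths of an $\alpha$-expander leave only gaps of size $O(1/\alpha)$ between $O_\alpha(\ln n)$ and $\Omega_\alpha(n)$, and asked about their residues. Alon and Krivelevich~\cite{alon} settled the residue $0$. For arbitrary residues, the strongest result we know of is the following.

\begin{theorem}[Martinsson and Steiner~\cite{ms}]\label{thm:ms}
If $p$ is the least prime factor of $k>1$ and $\alpha>\frac1{p-1}$, then all $\alpha$-expanders with at least $n_0(\alpha,k)$ vertices have cycles of all lengths modulo $k$.
\end{theorem}

They showed that the bound on $\alpha$ is tight up to a constant factor, and posed two problems. The first is to reduce $n_0$, which is $\Omega(k^k)$ in their proof. The second is whether, for odd $k$, every $\alpha>0$ will do if the graph is $3$-connected.

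We solve both problems. Our main result holds for every $\alpha$ and describes the cycle lengths themselves, throughout the range considered by Friedman and Krivelevich.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1]$ there is a constant $K$ such that the following holds. Let $G$ be an $\alpha$-expander on $n\ge K$ vertices and let $I:=[K\ln n,n/K]$. Then there is a positive integer $d$ with these properties.
\begin{enumerate}
\item Every multiple of $d$ in $I$ is the length of a cycle of $G$.
\item If two integers in $I$ are congruent modulo $d$, then both or neither are cycle lengths of $G$.
\item There is a set $Z$ of at most $K\ln n$ vertices such that $d$ divides the length of every cycle of $G-Z$ that is longer than $2+4/\alpha$.
\item $d/\gcd(d,2)<1+\frac{7}{20\alpha}$.
\end{enumerate}
\end{theorem}

The range $I$ is optimal apart from the value of $K$, since expanders can have logarithmic girth. For $\alpha\ge\frac7{20}$ we get $d\le2$, so every even number in $I$ is a cycle length.

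To state the consequence for residues, let $H^{[p]}$ be the graph obtained from a graph $H$ by replacing each edge with a path of length $p$. Let $\sigma(p)$ be the supremum of all $\beta$ for which there are arbitrarily large $\beta$-expanders of the form $H^{[p]}$. All cycle lengths of $H^{[p]}$ are multiples of $p$, so the conclusion of Theorem~\ref{thm:ms} fails for $\alpha<\sigma(p)$. This is the construction used in~\cite{ms}, where it is shown that $\sigma(p)=\Omega(1/p)$.

\begin{theorem}\label{thm:modk}
For every $\alpha\in(0,1]$ there is a constant $K'$ such that the following holds. Let $k>1$ be odd with least prime factor $p$, and suppose that
\[
\alpha\ge\frac{7}{20(p-1)}\qquad\text{or}\qquad\frac{\alpha}{1+2\alpha}>\sigma(p).
\]
Then every $\alpha$-expander on at least $K'k$ vertices has cycles of all lengths modulo $k$. If $k$ is even and $\alpha\ge\frac7{20}$, the same holds for $\alpha$-expanders that are $2$-connected and non-bipartite.
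\end{theorem}

The linear dependence on $k$ is clearly best possible. For odd $k$, the threshold value of $\alpha$ lies between $\sigma(p)$ and $\sigma(p)/(1-2\sigma(p))$. As the theorem also gives $\sigma(p)\le\frac{7}{20(p-1)}$, subdivisions are extremal up to a factor $1+O(1/p)$. For even $k$, Theorem~\ref{thm:ms} is vacuous.

The answer to the second problem depends on the maximum degree. Unless some vertex has linear degree, much more is true than was asked.

\begin{theorem}\label{thm:degree}
For every $\alpha\in(0,1]$ there is a constant $K''$ such that every $2$-connected $n$-vertex $\alpha$-expander with minimum degree at least $3$ and maximum degree at most $n/K''$ has cycles of all even lengths in $[K''\ln n,n/K'']$.
\end{theorem}

Such graphs thus have cycles of all lengths modulo any odd $k$, once $n$ exceeds a constant multiple of $k$. In general the answer is negative, so the bound on the maximum degree is optimal up to the constant.

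\begin{proposition}\label{prop:example}
For some $\alpha>0$ there are arbitrarily large $3$-connected $\alpha$-expanders with no cycle of length $15$ modulo $29$.
\end{proposition}

As with the chain of cycles in~\cite{ms} and the adjusters in~\cite{liu}, we control lengths by offering a cycle many independent choices. The difference is that we attach these choices to an \emph{arbitrary} given cycle, and this is what yields periodicity. Choices that change the length by a bounded amount give a large constant period. We then reduce this period, and show that only the situation in Theorem~\ref{thm:main}(iii) can stop us.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:not} fixes notation. Section~\ref{sec:proofs} contains the auxiliary results, followed by the proofs of the three theorems and the proposition. Section~\ref{sec:op} lists some questions.

\section{Notation}\label{sec:not}

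Graphs are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N_G(X)$ or $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. The length $\ell(P)$ of a path or cycle is its number of edges. An \emph{$X$--$Y$ path} meets $X$ exactly in its first vertex and $Y$ exactly in its last. Disjoint means vertex-disjoint.

A \emph{detour} of a cycle $C$ is a pair $(P,P')$, where $P$ is a non-trivial subpath of $C$, and $P'$ is a path with the same ends and no inner vertex on $C$. Its vertex set is $V(P)\cup V(P')$ and its \emph{gain} is $\ell(P')-\ell(P)$. To \emph{apply} it is to replace $P$ by $P'$. Applying several disjoint detours gives a cycle whose length is $\ell(C)$ plus the sum of their gains.

Unless stated otherwise, $\alpha\in(0,1]$ is fixed, $G$ is an $n$-vertex $\alpha$-expander, and $n$ is sufficiently large in terms of $\alpha$. Implicit constants depend only on $\alpha$.

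\section{Proofs}\label{sec:proofs}

Balls in $G$ grow by a factor $1+\alpha$ per step until they have more than $n/2$ vertices, so $G$ has diameter $O(\ln n)$. Besides this fact and Menger's theorem, we use four known results.

\begin{lemma}[{\cite[Lemma 3.1]{ms}}]\label{lem:delete}
Let $0<\beta<\alpha$ and let $X\subseteq V(G)$ satisfy $|X|\le\frac{(\alpha-\beta)^2}{4(\alpha-\beta)+2}n$. Then one can delete at most $|X|/(\alpha-\beta)$ vertices from $G-X$ to obtain a $\beta$-expander.
\end{lemma}

In particular, if $|X|\le\alpha^2n/16$, then $G-X$ has an induced subgraph that is an $\alpha/2$-expander and omits at most $3|X|/\alpha\le n/5$ vertices of $G$. We call such a subgraph a \emph{core} of $G-X$.

\begin{lemma}[{\cite[Theorem 1]{friedman}, as stated in \cite{ms}}]\label{lem:fk}
There are $a_1,a_2,a_3>0$, depending only on $\alpha$, such that for each integer $\ell\in[a_1\ln n,a_2n]$ the graph $G$ has a cycle with length in $[\ell,\ell+a_3]$.
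\end{lemma}

\begin{lemma}[{Fan~\cite{fan}; see also \cite[Theorem 1.2]{gao}}]\label{lem:fan}
Let $x,y$ be distinct vertices of a $2$-connected graph in which all other vertices have degree at least $3$. Then there are two paths from $x$ to $y$, both of length at least $2$, whose lengths differ by one or two.
\end{lemma}

\begin{lemma}[Kneis, M\"olle, Richter and Rossmanith~\cite{kneis}]\label{lem:pw}
A connected graph with $m$ edges has pathwidth at most $m/5.769+o(m)$.
\end{lemma}

We next note that the paths in Menger's theorem can be taken short.

\begin{lemma}\label{lem:menger}
Let $t\le3$, let $W\subseteq V(G)$ satisfy $|W|\le\ln n$, and let $X,Y\subseteq V(G)\setminus W$. If $G-W$ has $t$ disjoint $X$--$Y$ paths, then it has $t$ such paths of length $O(\ln n)$.
\end{lemma}

\begin{proof}
By induction, take $t-1$ such paths, with vertex set $V_0$. Let $G_1$ be a core of $G-(W\cup V_0)$; it omits $O(\ln n)$ vertices. The paths form an $X$--$Y$ flow in $G-W$ with unit vertex capacities. This flow is not maximum, so it has an augmenting path. If that path visits $G_1$, replace the part between its first and last visits by a shortest path of $G_1$. No flow passes through $G_1$, so the path is still augmenting. Augmenting along it gives $t$ disjoint paths with $O(\ln n)$ vertices in total.
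\end{proof}

The following version of Lemma~\ref{lem:fk} gives control over the ends of a path. Its proof adapts the argument of Friedman and Krivelevich~\cite{friedman}, from which we take the search tree with capped degrees and the long path through its subtrees. The new step is the weighted search that reaches this path from a set of only logarithmic size.

\begin{lemma}\label{lem:rooted}
There is an integer $M=M(\alpha)$ with the following property. For every $v\in V(G)$ and every $U\subseteq V(G)$ with $|U|\ge M\ln n$, there is $u\in U\setminus\{v\}$ such that, for each $x\in[M\ln n,\sqrt n]$, some path from $u$ to $v$ has length in $(x,x+M]$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=\alpha^2/100$, $\Delta:=\lceil10/(\alpha\varepsilon)\rceil$ and $b:=\Delta^\Delta$. The implicit constants below do not depend on $M$.

\smallskip
\emph{The tree.} Run a breadth-first search from $v$ until the set $B$ of discovered vertices has size $\lceil\varepsilon n\rceil$. Let $h=O(\ln n)$ be the depth of the resulting tree. Attach each vertex of $L_0:=N(B)$ to a neighbor in $B$. Since $B$ contains all vertices at distance less than $h$ from $v$, the vertices of $L_0$ get depth $h$ or $h+1$. Given $L_i$, let its vertices in turn take as children as many neighbors outside the current tree as possible, up to a maximum of $\Delta$. Let $L_{i+1}$ be the set of these children. The set $S$ of vertices that take $\Delta$ children in this process has size at most $n/\Delta$.

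Choose $0\le j<\Delta$ with $|L_{j+1}|\le n/\Delta$. Put $R:=L_0\cup\dots\cup L_j$, and let $T$ be our tree restricted to $B\cup R$. The set $X:=B\cup(R\setminus S)$ satisfies $N(X)\subseteq S\cup L_{j+1}$. Thus $|N(X)|\le\alpha\varepsilon n/5<\alpha|X|$, which forces $|X|>n/2$. The complement of $X\cup N(X)$ has its neighborhood inside $N(X)$, so it has at most $\varepsilon n/5$ vertices. Hence $R$ omits at most $2\varepsilon n$ vertices, and we can take a core $G_1$ of $G[R]$.

Call the components of $T[R]$ \emph{cells}. Each has at most $b$ vertices, all with depth in $[h,h+\Delta]$. For a cell $D$, let $\widehat D$ consist of $D$ and its ancestors in $T$, so that $\widehat D\setminus D\subseteq B$. Give each $z\in V(G)$ the weight
\[
w(z):=\sum_{D:\,z\in\widehat D}|D|.
\]
The total weight $w_0$ is at most $(b+h+1)n=O(n\ln n)$.

\smallskip
\emph{A light path out of $U$.} Let $U_0:=\{z\in U:w(z)\le2w_0/|U|\}$, so $|U_0|\ge|U|/2$. As long as $|U_i|\le n/2$, put
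\[
U_{i+1}:=U_i\cup\Big\{z\in N(U_i):w(z)\le\frac{2w_0}{\alpha|U_i|}\Big\}.
\]
At most $\alpha|U_i|/2$ vertices violate the weight condition, so $|U_{i+1}|\ge(1+\alpha/2)|U_i|$. After $O(\ln n)$ steps, $U_i$ meets $G_1$. Tracing back, we get a path $Q$ from some $u\in U_0$ to $G_1$ that has one vertex in $U_0$ and at most one in each $U_{i+1}\setminus U_i$. Its length is $O(\ln n)$. If $M$ is large enough, its weight is at most
\[
\frac{2w_0}{|U|}+\frac{4w_0}{\alpha|U|}\sum_{i\ge0}(1+\alpha/2)^{-i}\le\frac{14w_0}{\alpha^2|U|}\le\varepsilon n.
\]
Call a cell $D$ \emph{clean} if $Q$ avoids $\widehat D$. By the definition of $w$, the union $R'$ of the clean cells omits at most $3\varepsilon n$ vertices. In particular clean cells exist, so $u\ne v$. Let $G_2$ be a core of $G[R']$. It meets $G_1$, as both have more than $n/2$ vertices.

\smallskip
\emph{A long path of clean cells.} Form a graph on the cells that meet $G_2$, joining two cells if $G$ has an edge between them. This graph is connected and has at least $n/(2b)$ vertices. Run a depth-first search in it from a cell that meets $G_1$, and stop when exactly $s:=\lfloor n/(4b)\rfloor$ cells have been finished. The finished cells contain between $s$ and $n/4$ vertices of $G_2$. These vertices have at least $\alpha s/2$ neighbors in $G_2$, all lying in cells on the stack. So the stack is a path of at least $\alpha s/(2b)=\Omega(n)$ clean cells, and its first cell meets $G_1$.

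Continue $Q$ by a shortest path in $G_1$ to the union of the cells on the stack, and shorten the resulting walk to a path $Q'$. Then $\ell(Q')=O(\ln n)$. Follow the stack in the longer direction from the cell in which $Q'$ ends. This gives a path of cells $D_0,\dots,D_t$ with $t>\sqrt n$, such that $Q'$ ends at a vertex $y_0\in D_0$. Apart from $y_0$, the path $Q'$ avoids every $\widehat D_i$, because the cells are clean and $G_1$ avoids $B$.

Extend $Q'$ to a path $P$ that runs through $D_0,\dots,D_t$ in order, entering $D_i$ at $y_i$. Let $P_i$ follow $P$ from $u$ to $y_i$ and then $T$ from $y_i$ to $v$. The second part lies in $\widehat D_i$, so $P_i$ is a path. We have
\[
\ell(P_0)=O(\ln n),\qquad \ell(P_t)>\sqrt n,\qquad \ell(P_{i+1})\le\ell(P_i)+b+\Delta.
\]
For large enough $M$, the first $P_i$ of length greater than $x$ is therefore as required.
\end{proof}

To turn such paths into detours, we connect a short piece of a given cycle to a core.

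\begin{lemma}\label{lem:legs}
Let $C$ be a cycle of length $\ell\le\alpha^2n/32$ in $G$, and let $m$ be a positive integer. Let $W$ be a set of at most $\alpha\ell/8$ vertices such that $C-W$ has at most $\ell/m$ components. Let $G_1$ be a core of $G-(V(C)\cup W)$. Then there is a subpath $J$ of $C-W$ with at most $m$ vertices such that $G-W$ has at least $\alpha m/8$ disjoint $V(C)$--$V(G_1)$ paths that start in $J$ and have length at most $48/\alpha^2$.
\end{lemma}

\begin{proof}
The core omits at most $6\ell/\alpha<n/2$ vertices. Suppose $S$ separates $V(C)$ from $V(G_1)$. The vertices reachable from $V(C)\setminus S$ in $G-S$ lie outside $G_1$, so expansion gives $|S|\ge\alpha(\ell-|S|)$. By Menger's theorem there are at least $\alpha\ell/2$ disjoint $V(C)$--$V(G_1)$ paths. Their total length is at most $6\ell/\alpha$, so at most $\alpha\ell/8$ of them are longer than $48/\alpha^2$. At most $\alpha\ell/8$ of them meet $W$. Discarding both kinds leaves at least $\alpha\ell/4$ paths. Now split $C-W$ into at most $2\ell/m$ subpaths with at most $m$ vertices each, and let $J$ be one in which the most remaining paths start.
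\end{proof}

We call these paths \emph{legs}, and their last vertices \emph{ports}. A path of $G_1$ between two ports, together with the two legs and a subpath of $J$, forms a detour of $C$ that avoids $W$.

We now examine when all such detours can have gain divisible by some $r$. For this we use the large $3$-connected part in Tutte's decomposition of $G$, which is easy to describe directly. A \emph{pocket} is an inclusion-maximal non-empty set $X$ such that $G[X]$ is connected, $|X|\le n/2$ and $|N(X)|\le2$. By expansion, a pocket has at most $2/\alpha$ vertices. Let $A=A(G)$ be the set of vertices that lie in no pocket. A \emph{link} is a non-trivial path that meets $A$ exactly in its ends. The \emph{torso} of $G$ is the graph $H$ on $A$ in which two vertices are adjacent if a link joins them. A cycle of $G$ is \emph{essential} if it has at least three vertices in $A$.

\begin{lemma}\label{lem:torso}
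\leavevmode
\begin{enumerate}
\item The pockets are the vertex sets of the components of $G-A$.
\item If $|S|\le2$, then one component of $G-S$ contains $A\setminus S$, and the other components have at most $2/\alpha$ vertices in total.
\item The torso $H$ is $3$-connected and has at least $\alpha n/4$ edges.
\item Every cycle longer than $2+2/\alpha$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
If two distinct pockets intersect or are joined by an edge, then each contains a vertex from the neighborhood of the other. Their union is then connected, has at most two neighbors, and has at most $4/\alpha$ vertices. This contradicts maximality and proves (i).

A component of $G-S$ with at most $n/2$ vertices lies in a pocket, so it has at most $2/\alpha$ vertices and avoids $A$. Add up these components one at a time. At each step the union has at most $4/\alpha\le n/2$ vertices, and hence at most $2/\alpha$ by expansion. Exactly one other component remains, which gives (ii).

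For distinct $x,y\in A$, let $W_{xy}$ consist of $x$, $y$ and all pockets $X$ with $N(X)\subseteq\{x,y\}$. By (ii), $|W_{xy}|\le2+2/\alpha\le4/\alpha$. By (i) and (ii), $|A|\ge3$, and $H-S$ is connected whenever $|S|\le2$. The sets $W_{xy}$ with $xy\in E(H)$ cover $V(G)$, so $e(H)\ge\alpha n/4$. This gives (iii). Finally, a cycle that is not essential lies within some $W_{xy}$, which gives (iv).
\end{proof}

By (i), the interior of a link lies in a single pocket, and links for different edges of $H$ use different pockets. So paths and cycles of $H$ lift to paths and cycles of $G$. Call $G$ \emph{$r$-divisible} if $r$ divides the length of every essential cycle. The next proof is a short-cycle version of a standard argument on group-labelled graphs; compare~\cite{thomas}.

\begin{lemma}\label{lem:div}
There is a constant $K_0=K_0(\alpha)$ such that the following hold for every positive integer $r$.
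\begin{enumerate}
\item If $G$ is $r$-divisible, then $r\mid2\ell(P)$ for every link $P$, and links with the same ends have the same length modulo $r$.
\item If $G$ is not $r$-divisible, then every set $U$ of more than $2+2/\alpha$ vertices contains two vertices that are joined by two paths whose lengths are at most $K_0\ln n$ and distinct modulo $r$.
\item If $G$ is not $r$-divisible, then it has a cycle whose length is at least $\ln n$ and not divisible by $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=c(\alpha)$ be large. Suppose first that $r$ divides the length of every essential cycle of length at most $c\ln n$. We show that the conclusion of (i) holds and that $G$ is $r$-divisible.

Let $xy\in E(H)$. As $H$ is $3$-connected, $H-xy$ has two internally disjoint paths from $x$ to $y$. Lift them to $G$ and apply Lemma~\ref{lem:menger} to the sets $N(\{x\})\setminus W_{xy}$ and $N(\{y\})\setminus W_{xy}$ in $G-W_{xy}$. We get internally disjoint paths $P_1,P_2$ from $x$ to $y$, of length $O(\ln n)$, whose interiors are non-empty and avoid $W_{xy}$. Neither is a link, so each has an inner vertex in $A$. For any link $P$ from $x$ to $y$, the three cycles in $P\cup P_1\cup P_2$ are thus essential and of length at most $c\ln n$. Hence, modulo $r$,
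\[
\ell(P)\equiv-\ell(P_1),\qquad 2\ell(P)=\ell(P\cup P_1)+\ell(P\cup P_2)-\ell(P_1\cup P_2)\equiv0 .
\]
This is the conclusion of (i).

Label each edge of $H$ by the length of its links in $\mathbb Z/r\mathbb Z$. Twice any label is zero, so the sum of the labels of an edge set is additive under symmetric differences. The fundamental cycles of a breadth-first search tree of $H$ lift to essential cycles of length $O(\ln n)$, so their sums are zero. They generate the cycle space, so every cycle of $H$ has sum zero. Every essential cycle is a lift of a cycle of $H$, and therefore $G$ is $r$-divisible.

In (ii) and (iii) we may thus take an essential cycle $C_0$ with $\ell(C_0)\le c\ln n$ and $r\nmid\ell(C_0)$. By Lemma~\ref{lem:torso}(ii), no set of at most two vertices separates $V(C_0)$ from $U$. So Lemma~\ref{lem:menger} gives three disjoint $V(C_0)$--$U$ paths of length $O(\ln n)$. Their first vertices cut $C_0$ into arcs of lengths $\ell_1,\ell_2,\ell_3$. The three numbers $\ell(C_0)-2\ell_i$ sum to $\ell(C_0)$, so one of them is not divisible by $r$. The corresponding arc and its complement in $C_0$ extend to the two paths required in (ii).

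For (iii), use Lemma~\ref{lem:fk} to find a cycle $C$ of length at least $2\ln n$ in a core of $G-V(C_0)$, and take $U=V(C)$. The two paths just constructed have no inner vertex on $C$. Close both with the longer arc of $C$ between their ends. One of the two resulting cycles is as required.
\end{proof}

Our last lemma combines the gains of many detours.

\begin{lemma}\label{lem:sums}
Let $\mathcal R$ be a set of positive divisors of a positive integer $q$. Consider a sequence of integers that consists of one block for each $r\in\mathcal R$, made of $q^2$ terms not divisible by $r$. Then $q$ has a positive divisor $g\notin\mathcal R$ such that every multiple of $g$ is congruent modulo $q$ to the sum of a subsequence.
\end{lemma}

\begin{proof}
In the block for $r$, some $q$ terms have the same residue $g_r$ modulo $q$, and $r\nmid g_r$. Let $g$ be the greatest common divisor of $q$ and all the $g_r$. It divides every $g_r$, so $g\notin\mathcal R$. Every multiple of $g$ is congruent modulo $q$ to a sum $\sum_r c_rg_r$ with $0\le c_r<q$.
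\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M:=M(\alpha/2)$ and $K_0:=K_0(\alpha/2)$ be given by Lemmas~\ref{lem:rooted} and~\ref{lem:div}. Put $q:=M!$ and $m:=\lceil(32M/\alpha)\ln n\rceil$. Choose a constant $K_1$ with
\[
K_1\ln n\ge2m+M+96/\alpha^2+K_0\ln n,
\]
and call a detour \emph{short} if it has at most $K_1\ln n$ vertices. Finally, put
\[
\Lambda:=(8q^3K_1/\alpha)\ln n,\qquad I_0:=[\Lambda,\alpha^2n/32].
\]
Suppose that $\ell(C)\in I_0$ and that $W$ is the vertex set of fewer than $q^3$ disjoint short detours of $C$. Then $|W|\le\alpha\ell(C)/8$, and $C-W$ has at most $q^3\le\ell(C)/m$ components. So Lemma~\ref{lem:legs} applies, and gives a core $G_1$, a path $J$ and at least $4M\ln n$ legs. We use this to find detours one after another.

\medskip
\textbf{Claim 1.} If $\ell\in I_0$ is a cycle length of $G$, then so are $\ell+q$ and $\ell-q$. Hence so is every integer in $I_0$ congruent to $\ell$ modulo $q$.

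\begin{proof}[Proof of Claim 1]
Let $C$ have length $\ell$, and let $W$, $G_1$ and $J$ be as above. Order the legs along $J$. Let $v$ be the port of the first leg, and let $U$ consist of the ports of the last $\lceil M\ln n\rceil$ legs. Apply Lemma~\ref{lem:rooted} in $G_1$ to obtain $u\in U$. Let $\lambda\le96/\alpha^2$ be the total length of the legs of $u$ and $v$, and let $P$ be the subpath of $J$ between these legs. Then $2M\ln n\le\ell(P)\le m$.

Taking $x=\ell(P)-\lambda$ in Lemma~\ref{lem:rooted} gives a detour with gain in $\{1,\dots,M\}$. Taking $x=\ell(P)-\lambda-M-1$ gives one with gain in $\{-M,\dots,-1\}$. Each avoids $W$ and has at most $2m+M$ vertices.

By repetition, $C$ has $Mq$ disjoint short detours with gains in $\{1,\dots,M\}$. Some $q$ of them have the same gain $g$, which divides $q$. Applying $q/g$ of these gives a cycle of length $\ell+q$. Negative gains give $\ell-q$ in the same way.
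\end{proof}

Call a positive divisor $r$ of $q$ \emph{forced} if there is a set $Z_r$ of at most $18\Lambda/\alpha$ vertices such that $r$ divides the length of every cycle of $G-Z_r$ longer than $2+4/\alpha$. Let $d$ be the least common multiple of the forced divisors, and let $Z$ be the union of their sets $Z_r$. Then $d\mid q$ and $|Z|=O(\ln n)$, and (iii) holds.

\medskip
\textbf{Claim 2.} If $\ell\in I_0$ is a cycle length of $G$, then some cycle length in $I_0$ is congruent to $\ell+d$ modulo $q$.

\begin{proof}[Proof of Claim 2]
By Claim~1 there is a cycle $C$ with $\ell(C)\equiv\ell\pmod q$ and $2\Lambda\le\ell(C)\le3\Lambda$. Let $\mathcal R$ be the set of positive divisors of $q$ that are not forced. Let $r\in\mathcal R$, and let $W$ and $G_1$ be as above. The core $G_1$ omits at most $6\ell(C)/\alpha\le18\Lambda/\alpha$ vertices. So it has a cycle longer than $2+4/\alpha$ whose length is not divisible by $r$. By Lemma~\ref{lem:torso}(iv), $G_1$ is not $r$-divisible. Lemma~\ref{lem:div}(ii), applied to the set of ports, gives two short detours avoiding $W$ whose gains are distinct modulo $r$. One of these gains is not divisible by $r$.

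By repetition we find $q^2$ such detours for each $r\in\mathcal R$, all disjoint; there are at most $q^3$ in total. Apply Lemma~\ref{lem:sums} to their gains. The divisor $g$ it provides is forced, so $g\mid d$. Hence some of the detours have total gain congruent to $d$ modulo $q$. Applying them changes the length by at most $q^3K_1\ln n\le\Lambda$, so the new length is in $I_0$.
\end{proof}

Choose $K$ so large that $I\subseteq I_0$. Claims~1 and~2 then give (ii). By Lemma~\ref{lem:fk}, a core of $G-Z$ has a cycle of length $\sqrt n+O(1)$. This length is a multiple of $d$ and lies in $I$, so (i) follows from (ii).

It remains to prove (iv). Put $d':=d/\gcd(d,2)$.

\medskip
\textbf{Claim 3.} Let $\beta>0$ depend only on $\alpha$, and let $G'\subseteq G-Z$ be a $\beta$-expander on at least $n/2$ vertices. Then every link of $G'$ has length at least $d'$.

\begin{proof}[Proof of Claim 3]
By (iii) and Lemma~\ref{lem:div}(iii), $G'$ is $d$-divisible. By Lemma~\ref{lem:div}(i), the length of each link is a multiple of $d'$.
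\end{proof}

We may assume $d'\ge2$. Let $\beta:=0.995\alpha$. Lemma~\ref{lem:delete} gives a $\beta$-expander $G'\subseteq G-Z$ on $n'=n-O(\ln n)$ vertices. Let $H$ be its torso. By Claim~3, each edge of $H$ has its own pocket with at least $d'-1$ vertices, so $e(H)\le n'/(d'-1)$. Take a path decomposition of $H$ as in Lemma~\ref{lem:pw}. For each pocket $X$, choose one of the original bags that contains $N_{G'}(X)$, and insert next to it a copy enlarged by $X$. This gives a path decomposition of $G'$ whose bags are larger by only $O(1)$.

Order the vertices of $G'$ by the last bag that contains them, and let $Y$ consist of the first $\lfloor n'/2\rfloor$ vertices. Then $N_{G'}(Y)$ lies in the last bag that meets $Y$. Therefore
\[
\beta\lfloor n'/2\rfloor\le\frac{n'}{5.769\,(d'-1)}+o(n).
\]
Since $d'\le q$, we get $\alpha(d'-1)\le2/(0.995\cdot5.769)+o(1)<7/20$.
\end{proof}

In the next two proofs, $K$, $I$, $d$, $d'$ and $Z$ are as above. By (iv), $d=O(1)$.

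\begin{proof}[Proof of Theorem~\ref{thm:modk}]
If $K'$ is large and $n\ge K'k$, then $n$ is large and $I$ contains $k$ consecutive multiples of $d$.

First let $k$ be even, so that $d\le2$ by (iv). As $G$ is non-bipartite, a breadth-first search yields an odd cycle $C_0$ of length $O(\ln n)$. Take a cycle $C$ of length $\sqrt n+O(1)$ in a core of $G-V(C_0)$. By $2$-connectivity and Lemma~\ref{lem:menger}, two disjoint paths of length $O(\ln n)$ join $C_0$ to $C$. Combine them with the longer arc of $C$ and either arc of $C_0$. This gives cycle lengths in $I$ of both parities. By (ii), every integer in $I$ is a cycle length.

Now let $k$ be odd. If $\gcd(k,d)=1$, we are done by (i). Otherwise $d'\ge p$, and (iv) gives $\alpha<\frac7{20(p-1)}$. So the second hypothesis holds, and $p$ is one of finitely many primes determined by $\alpha$. We can thus choose $\beta<\alpha$, depending only on $\alpha$, with $\beta/(1+2\beta)>\sigma(p)$. Take a $\beta$-expander $G'\subseteq G-Z$ from Lemma~\ref{lem:delete}. Let $H$ be its torso, and put $A:=V(H)$ and $F:=H^{[p]}$. By Lemma~\ref{lem:torso}(iii), $f:=v(F)=\Omega(n)$. We show that $F$ is a $\frac{\beta}{1+2\beta}(1-2p/f)$-expander. For large $n$ this contradicts the definition of $\sigma(p)$.

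Let $X\subseteq V(F)$ with $|X|\le f/2$. Put $S:=N_F(X)$ and $Y:=V(F)\setminus(X\cup S)$. The \emph{interior} of an edge of $H$ is the set of its $p-1\ge2$ subdivision vertices. Color an edge blue if its interior avoids $X$, and red if its interior meets $X$ and avoids $Y$. If the interiors of the remaining edges contain $x$ vertices of $X$ in total, color $\lceil x/(p-1)\rceil$ of these edges red and the rest blue. Then the red interiors have at least $|X\setminus A|$ vertices in total, and the blue interiors have at least $|Y\setminus A|-p$.

Let $S'$ consist of $S\cap A$, the ends of red edges that lie in $Y$, and the ends of blue edges that lie in $X$. A red interior meets $X$, and a blue interior meets $Y$ or lies in $S$. As $F$ has no edge between $X$ and $Y$, each edge of $H$ contributes at most as many ends to $S'$ as it has interior vertices in $S$. Hence $|S'|\le|S|$.

Let $X'\subseteq V(G')$ consist of $(X\cap A)\setminus S'$ and all pockets whose neighborhood is a red edge or a single vertex of $(X\cap A)\setminus S'$. Define $Y'$ likewise from $Y$ and the blue edges. By Claim~3 all links of $G'$ have length at least $p$, so $A$ is independent in $G'$. All edges of $H$ at $(X\cap A)\setminus S'$ are red, and all edges at $(Y\cap A)\setminus S'$ are blue. So $X'$ and $Y'$ are disjoint, and their neighborhoods in $G'$ lie in $S'$. Each edge of $H$ has its own pocket with at least $p-1$ vertices, whence
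\[
|X'|\ge|X|-|S|,\qquad|Y'|\ge|Y|-|S|-p\ge f/2-p-2|S|.
\]
Expansion of the smaller of $X'$ and $Y'$ in $G'$ gives $|S|\ge\beta\big((1-2p/f)|X|-2|S|\big)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If $d\le2$ we are done, so assume $d\ge3$. Then $d'\ge2$. By Claim~3, every edge of a core of $G-Z$ has an end in a pocket of that core, where degrees are bounded. So this core has $O(n)$ edges, and $e(G)=O(n\ln n)$. Hence the set $Z^*$ of vertices of degree more than $n/\ln^2n$ has size $O(\ln^3n)$. Let $G_0$ be a core of $G-(Z\cup Z^*)$ and put $Z_0:=V(G)\setminus V(G_0)$, so $|Z_0|=O(\ln^3n)$.

Put $s:=\lceil24/\alpha\rceil$, $\gamma:=\alpha/(16s)$, $K_2:=K_0(\gamma)+2$ and $m:=\lceil\ln n\rceil$. By Lemma~\ref{lem:fk}, $G_0$ has a cycle $C$ with
\[
(K+16d^3K_2/\alpha)\ln n\le\ell(C)=O(\ln n).
\]
Its length is divisible by $d$. Call a detour of $C$ in $G$ \emph{good} if it has at most $K_2\ln n$ vertices, of which at most $s$ lie in $Z_0$.

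\medskip
\textbf{Claim 4.} Let $W$ be the vertex set of fewer than $d^3$ disjoint good detours, and let $r\ge3$. Then some good detour avoids $W$ and has gain not divisible by $r$.

\begin{proof}[Proof of Claim 4]
Apply Lemma~\ref{lem:legs} in $G_0$ to $C$, $W\cap V(G_0)$ and $m$. We obtain an $\alpha/4$-expander $G_1$ that omits $O(\ln n)$ vertices of $G_0$, and $\Omega(\ln n)$ legs of bounded length. By Claim~3 and Lemma~\ref{lem:torso}(iii), at least $\alpha n/32$ pockets of $G_1$ have two neighbors in $G_1$.

Call a vertex \emph{free} if it lies in $Z_0\setminus W$ and has at least $\sqrt n$ neighbors in $G_1$. A vertex outside $G_1$ that is not free lies in $G_0$, lies in $Z_0\cap W$, or lies in $Z_0$ and has fewer than $\sqrt n$ neighbors in $G_1$. If $K''$ is large enough, the number of vertices of $G_1$ adjacent to such vertices is at most
\[
O(\ln n)\cdot\frac n{\ln^2n}+d^3s\cdot\frac n{K''}+|Z_0|\sqrt n<\frac{\alpha n}{32}.
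\]
So $G_1$ has a pocket $X$, with two neighbors in $G_1$, all of whose neighbors outside $G_1$ are free. For each vertex of $X$ select three of its neighbors outside $G_1$, or all of them if there are fewer. Let $Z'$ be the set of selected vertices. Since $|X|\le8/\alpha$, we have $|Z'|\le s$. Put $G^+:=G[V(G_1)\cup Z']$.

The graph $G^+$ is a $\gamma$-expander. Indeed, let $Y\subseteq V(G^+)$ with $1\le|Y|\le v(G^+)/2$. If $|Y|\le16s/\alpha$, it suffices that $G^+$ is connected. Otherwise, apply the expansion of $G_1$ to $|Y|-s$ vertices of $Y\setminus Z'$. This gives $|N_{G^+}(Y)|\ge\frac\alpha4(|Y|-s)-s\ge\frac\alpha8|Y|$.

Suppose that $G^+$ is $r$-divisible. Vertices in pockets of $G^+$ have bounded degree in $G^+$. So each pocket of $G^+$ avoids $Z'$, and hence lies in a pocket of $G_1$. In particular $A(G_1)\subseteq A(G^+)$, and a link of $G_1$ through $X$ begins with a link of $G^+$. The latter has length at least $2$, by Lemma~\ref{lem:div}(i) and $r\ge3$. It therefore runs through a pocket $X^+\subseteq X$ of $G^+$ with exactly two neighbors $x,y$ in $G^+$.

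No vertex of $X^+$ has three neighbors in $Z'$. By the choice of $Z'$, all neighbors of $X^+$ in $G$ then belong to $G^+$, so $N_G(X^+)=\{x,y\}$. As $G$ is $2$-connected, so is $G[X^+\cup\{x,y\}]+xy$, and in this graph the vertices of $X^+$ have degree at least $3$. Lemma~\ref{lem:fan} now gives two links of $G^+$ from $x$ to $y$ whose lengths differ by one or two. This contradicts Lemma~\ref{lem:div}(i).

So $G^+$ is not $r$-divisible. Note that $G^+$ avoids $C$ and $W$, and meets the legs only in their ports. Apply Lemma~\ref{lem:div}(ii) in $G^+$ to the set of ports. We get two good detours avoiding $W$ whose gains are distinct modulo $r$, and one of them is as required.
\end{proof}

Let $\mathcal R$ be the set of divisors $r\ge3$ of $d$. Use Claim~4 to find $d^2$ detours for each $r\in\mathcal R$, all disjoint, and apply Lemma~\ref{lem:sums} with $q=d$. The resulting divisor is $1$ or $2$. So every even integer is congruent modulo $d$ to the length of a cycle obtained from $C$ by applying some of these detours. All these lengths lie in $I$, and Theorem~\ref{thm:main}(ii) completes the proof.
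\end{proof}

It remains to construct the counterexample. Trees whose leaves are joined to two further vertices were used by Narins, Pokrovskiy and Szab\'o~\cite{narins} to exclude a fixed cycle length. Our building blocks are of the same kind.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
A \emph{bead} of width $w\ge2$ consists of a complete binary tree of depth $w-1$ and one further vertex, the \emph{base}, joined to all leaves of the tree. The root of the tree is the \emph{tip}, and the base and tip are the \emph{terminals}. A bead is $2$-connected, and every path in it between its terminals has length $w$. A \emph{string} consists of three beads of widths $10,2,2$ in this order, where the tip of each bead is identified with the base of the next.

Let $H$ be a $3$-connected cubic $\alpha_0$-expander. For a suitable absolute constant $\alpha_0\in(0,1]$, random cubic graphs provide arbitrarily large examples~\cite{bollobas2,wormald}. Replace each edge $aa'$ of $H$ by a \emph{chain}: two strings with first bases $a$ and $a'$, whose last tips are joined by an edge. Every path from $a$ to $a'$ in the chain has length $14+1+14=29$. Finally, add a vertex $z$ adjacent to all leaves of all beads, and call the resulting graph $G$.

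\smallskip
\emph{Connectivity.} The graph $G-z$ is $2$-connected, because $H$ and the beads are. Each vertex of $G-z$ that is not a leaf has three paths to distinct leaves that share only their first vertex. For a non-terminal vertex, use its two children and its parent. For a terminal, use two paths in one bead and a third into another bead. So after deleting two vertices other than $z$, every remaining vertex can still reach $z$. Hence $G$ is $3$-connected.

\smallskip
\emph{Expansion.} For $a\in V(H)$, let $V_a$ be the vertex set of the three strings at $a$. These sets have a common size $b$. Add $z$ to one of them, so that they partition $V(G)$ into connected sets. Given $X$ with $|X|\le v(G)/2$, let $F$ be the set of $a$ with $V_a\subseteq X$, and let $F'$ be the set of all other $a$ for which $V_a$ meets $X$. As $v(H)$ is even, $|F|\le v(H)/2$. For each $a\in F'\cup N_H(F)$, the set $V_a$ meets $N_G(X)$. Thus
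\[
|N_G(X)|\ge\max\{\alpha_0|F|,|F'|\}\ge\frac{\alpha_0}{2(b+1)}|X|.
\]

\smallskip
\emph{Cycle lengths.} A bead together with $z$ induces a bipartite graph. A cycle in this graph consists of at most two tree paths, each of length at most $18$, and at most four further edges. So its length is even and at most $40$, and hence not $15$ modulo $29$. Any other cycle that avoids $z$ traverses whole chains, so its length is divisible by $29$.

Let $C$ be any remaining cycle. Then $C-z$ is a path between two leaves that does not stay within one bead. Starting from $z$, follow $C$ in one direction into a bead $B$, and stop just before the first edge of $C-z$ that is not in $B$. This gives a path $Q$ from $z$ to a terminal $c$ of $B$. Let $\pi$ be the distance along the chain of $B$ from $c$ to the end of the chain, in the direction away from $B$. Define $Q',B',c',\pi'$ using the other direction of $C$.

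The rest of $C$ is a possibly trivial path from $c$ to $c'$. It crosses beads from terminal to terminal, starts away from $B$, and arrives from the side opposite to $B'$. If it meets $V(H)$, its length is $\pi+\pi'$ plus a multiple of $29$. Otherwise it stays inside one chain and has length $\pi+\pi'-29$. In both cases
\[
\ell(C)\equiv(\ell(Q)+\pi)+(\ell(Q')+\pi')\pmod{29}.
\]

Let $B$ have width $w$, and let its base be at distance $s$ along its string from the first base. If $c$ is the base, then $Q$ consists of two edges and a leaf-to-leaf tree path, possibly trivial. So $\ell(Q)$ is even and lies in $[2,2w]$, while $\pi=s$. If $c$ is the tip, then $Q$ either climbs the tree directly, or first takes a leaf-to-leaf tree path that avoids the tip and then passes through the base. So $\ell(Q)$ is even and lies in $[w,3w-2]$, while $\pi=29-s-w$. Hence $\ell(Q)+\pi$ is congruent modulo $29$ to an even number in the following range.
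\[
\begin{array}{c|ccc}
(s,w)&(0,10)&(10,2)&(12,2)\\\hline
c\text{ is the base}&[2,20]&[12,14]&[14,16]\\
c\text{ is the tip}&[0,18]&[-10,-8]&[-12,-10]
\end{array}
\]
All these ranges lie in $[-12,-8]\cup[0,20]$, and the same holds for $\ell(Q')+\pi'$. So $\ell(C)$ is congruent modulo $29$ to an even number in $[-24,-16]\cup[-12,40]$. The even numbers congruent to $15$ modulo $29$ are $\dots,-72,-14,44,\dots$, and none of them lies in this set.
\end{proof}

\section{Conclusion}\label{sec:op}

We have shown that, between logarithmic and linear length, the cycle lengths of an $\alpha$-expander form a union of residue classes modulo some $d=O(1/\alpha)$, including the zero class. Our arguments leave the following points open.

\begin{itemize}
\item We have not determined $\sigma(p)$, and we do not claim that the constant $7/20$ is optimal. Does $p\,\sigma(p)$ converge, and if so, to what? Does Theorem~\ref{thm:modk} hold for odd $k$ whenever $\alpha>\sigma(p)$?
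\item Our constant $K$ grows very quickly as $\alpha$ decreases. Can it be taken polynomial in $1/\alpha$?
\item Can the set $Z$ in Theorem~\ref{thm:main} be chosen with size bounded in terms of $\alpha$ alone?
\item Is there an absolute constant $\kappa$ such that, for all $\alpha>0$ and all odd $k$, every large $\kappa$-connected $\alpha$-expander has cycles of all lengths modulo $k$? By Proposition~\ref{prop:example}, $\kappa$ would have to be at least $4$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{alon} N.~Alon and M.~Krivelevich, Divisible subdivisions, \emph{J. Graph Theory} 98 (2021).

\bibitem{bollobas} B.~Bollob\'as, Cycles modulo $k$, \emph{Bull. London Math. Soc.} 9 (1977), 97--98.

\bibitem{bollobas2} B.~Bollob\'as, The isoperimetric number of random regular graphs, \emph{European J. Combin.} 9 (1988), 241--244.

\bibitem{fan} G.~Fan, Distribution of cycle lengths in graphs, \emph{J. Combin. Theory Ser. B} 84 (2002), 187--202.

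\bibitem{friedman} L.~Friedman and M.~Krivelevich, Cycle lengths in expanding graphs, \emph{Combinatorica} 41 (2021), 53--74.

\bibitem{gao} J.~Gao, Q.~Huo, C.-H.~Liu and J.~Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} (2022); arXiv:1904.08126.

\bibitem{kneis} J.~Kneis, D.~M\"olle, S.~Richter and P.~Rossmanith, A bound on the pathwidth of sparse graphs with applications to exact algorithms, \emph{SIAM J. Discrete Math.} 23 (2009), 407--427.

\bibitem{krivel} M.~Krivelevich, Expanders -- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}; arXiv:1812.11562.

\bibitem{liu} H.~Liu and R.~Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem{lyngsie} K.~S.~Lyngsie and M.~Merker, Cycle lengths modulo $k$ in large $3$-connected cubic graphs, \emph{Advances in Combinatorics} (2021); arXiv:1904.05076.

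\bibitem{ms} A.~Martinsson and R.~Steiner, Cycle lengths modulo $k$ in expanders, \emph{European J. Combin.} 109 (2023); arXiv:2204.09107.

\bibitem{narins} L.~Narins, A.~Pokrovskiy and T.~Szab\'o, Graphs without proper subgraphs of minimum degree $3$ and short cycles, \emph{Combinatorica} 37 (2017); arXiv:1408.5289.

\bibitem{thomas} R.~Thomas and Y.~Yoo, Packing cycles in undirected group-labelled graphs, \emph{J. Combin. Theory Ser. B} 161 (2023).

\bibitem{wormald} N.~C.~Wormald, The asymptotic connectivity of labelled regular graphs, \emph{J. Combin. Theory Ser. B} 31 (1981), 156--167.

\end{thebibliography}

\end{document}
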